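\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title{\Large\bf Optimal Amplification of Misfolded Proteins:\\
a Short Proof by Splitting the Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the relaxed control problem introduced by Coron, Gabriel and Shang for a
two-compartment model of prion amplification. They proved that, for long horizons, the
optimal control is unique and consists of a bang arc, a singular arc and a second bang arc.
We give a short and elementary proof of this theorem. The objective is written as a product
of three factors, all of which are maximized by the candidate control. Neither the maximum
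principle nor an existence theorem is needed. The argument also gives the exact horizon
beyond which the singular arc appears.
\end{abstract}

\section{Introduction}

Prion diseases are hard to detect because the misfolded proteins that cause them are scarce
in accessible tissues. Protein misfolding cyclic amplification (PMCA) \cite{Saborio}
multiplies them in the laboratory. Polymers are left to grow and are then broken by
ultrasound, and the two operations are repeated. One would like to choose the ultrasound
intensity so that the final mass of polymers is as large as possible.

Coron, Gabriel and Shang \cite{CGS} formulated this question as a control problem. With two
sizes of polymers, the state $x=(x_1,x_2)^T$ obeys
\begin{equation}\label{eq:model}
\dot x=(uF+vG)x,\quad x(0)=x^0>0,\qquad
F=\begin{pmatrix}0&2\beta\\0&-\beta\end{pmatrix},\quad
G=\begin{pmatrix}-\tau&0\\ \tau&0\end{pmatrix},
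\end{equation}
where $\beta,\tau>0$ and inequalities between vectors hold componentwise. The intensity $u$
ranges over $[u_{\min},u_{\max}]\subset(0,+\infty)$ and $v=r(u)$. The function $r$ is
positive and strictly convex, with $r(u_{\min})>r(u_{\max})$. Relaxation replaces the graph
of $r$ by its convex hull, of which only the upper chord
\[
v=\sigma(u)=\theta u+\zeta,\qquad \theta<0<\zeta,\qquad
\sigma>0\ \text{ on }[u_{\min},u_{\max}],
\]
plays a role. Put $M(u):=uF+\sigma(u)G$ and $\psi:=(1,2)$. The problem solved by the main
theorem of \cite{CGS} is
\begin{equation}\label{eq:P}
\text{maximize }J(u):=\psi x(T),\qquad\text{where }\ \dot x=M(u)x,\quad x(0)=x^0,
\end{equation}
over all measurable controls $u:[0,T]\to[u_{\min},u_{\max}]$. Controls which agree almost
everywhere are identified. Let $\bar u$ be the value which maximizes the Perron eigenvalue
of $M(u)$ on $(0,-\zeta/\theta)$. As in \cite{CGS}, we work in the case
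\begin{equation}\label{eq:H}
u_{\min}<\bar u<u_{\max}.
\end{equation}
The theorem \cite[Section~4.2]{CGS} provides a time $T_c$, independent of $x^0$, such that
\eqref{eq:P} has exactly one solution when $T>T_c$. This solution takes an extreme value
during a time $T_0$, then equals $\bar u$, and equals $u_{\min}$ during a last period of
length $T_\psi$.

The proof in \cite{CGS} starts from the existence of an optimal control and the Pontryagin
maximum principle. It classifies the singular trajectories by means of Lie brackets, studies
the switching function, and excludes the other extremals in three steps according to their
terminal state. Geometric control is also applied to PMCA in \cite{Chyba}. The growth rate
in infinite horizon is studied in \cite{CG,CGG}. In dimension two it equals the best Perron
eigenvalue \cite{GSM,CGG}, but this does not identify the optimal control on a finite
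interval.

Here we compare an arbitrary control directly with the candidate. We attach a scalar $z(t)$
to the state and a scalar $w(t)$ to the adjoint state, and we show that for every control
and every $s\in[0,T]$
\[
J(u)=C\,\exp\Bigl(\int_0^s g(z)\,dt\Bigr)\,\exp\Bigl(\int_s^T g(w)\,dt\Bigr)\,
K\bigl(z(s),w(s)\bigr).
\]
The constant $C$ depends only on the data, $g$ has a single peak $\bar z$, and $K\le1$ with
equality on the diagonal. It is therefore best to bring $z$ to $\bar z$ as fast as possible
from $t=0$, and to bring $w$ to $\bar z$ as fast as possible backward from $t=T$. The
candidate does both as soon as $T\ge T_0+T_\psi$.

Several ingredients are classical. Removing the control from a scalar problem and then
rushing to the maximum of the integrand is the most rapid approach method of Miele
\cite{Miele} and of Spence and Starrett \cite{SS}; see also \cite{RC}. First integrals of
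planar linear fields are used for switched systems in \cite{ML}, and norms for a linear
inclusion are paired with dual norms for its adjoint in \cite{PWB}. The candidate control
and the projection of both the state and the adjoint state come from \cite{CGS}. Our
contribution is the formula above, in which the most rapid approach is used once from each
end of the interval. It makes any discussion of the free terminal state unnecessary. No
result of these papers is used in the proofs.

The paper is arranged as follows. Section~\ref{sec:eig} introduces the function $g$ and
computes $\bar u$. Section~\ref{sec:formula} establishes the formula for $J$. The main
result (Theorem~\ref{th:main}) is stated and proved in Section~\ref{sec:opt}. The Appendix
is not needed for this proof. It treats short horizons and relates
\eqref{eq:P}--\eqref{eq:H} to the original control set.

\section{Eigenvalue problem}\label{sec:eig}

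Set $a:=-\theta\tau>0$, $c:=\zeta\tau>0$ and $\bar z:=\sqrt{2\beta/a}$, so that
$\tau\sigma(u)=c-au$. For $z\ge0$ let
\[
X(z):=(z,1)^T,\qquad \phi(z):=(\beta+az,\ 2\beta+az),\qquad
Q(z):=\phi(z)X(z)=az^2+(a+\beta)z+2\beta,
\]
and
\[
g(z):=\frac{c\beta z}{Q(z)},\qquad
\mu(z):=\frac{c\,z(z+1)}{Q(z)},\qquad
\nu(z):=\frac{c\,(z+\bar z^2)}{Q(z)}.
\]
Since $M(u)X(z)=(c-au)z\,(-1,1)^T+\beta u\,(2,-1)^T$, we have
\begin{align}
\phi(z)M(u)X(z)&=(c-au)\beta z+a\beta uz=Q(z)\,g(z),\label{eq:g}\\
(1,-z)M(u)X(z)&=\beta u(z+2)-(c-au)z(z+1)=Q(z)\bigl(u-\mu(z)\bigr).\label{eq:mu}
\end{align}
The important point is that \eqref{eq:g} does not depend on $u$. In what follows, increasing
and decreasing are meant in the strict sense.

\begin{lemma}\label{lm:mono}
The function $g$ increases on $[0,\bar z]$ and decreases on $[\bar z,+\infty)$. On
$[0,+\infty)$, the function $\mu$ increases from $0$ to $c/a$ and $\nu$ decreases. The
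Perron eigenvalue $\lambda_P(u)$ of $M(u)$ has a unique maximum point $\bar u$ in $(0,c/a)$,
and
\[
\bar u=\mu(\bar z)=\nu(\bar z),\qquad \lambda_P(\bar u)=g(\bar z).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:mono}]
The variations can be read from the following identities, valid for $z>0$:
\[
\frac{c\beta}{g}=a+\beta+az+\frac{2\beta}{z},\qquad
\frac c\mu=a+\frac\beta z+\frac{\beta}{z(z+1)},\qquad
\frac c\nu=a+z\Bigl(a-\frac{\beta}{z+\bar z^2}\Bigr).
\]
The last bracket is increasing and at least $a/2$. The equality $\mu(\bar z)=\nu(\bar z)$
is immediate. If $u=\mu(z)$ with $z>0$, then \eqref{eq:mu} shows that $X(z)$ is a positive
eigenvector of $M(u)$, and \eqref{eq:g} gives its eigenvalue. Hence
$\lambda_P(\mu(z))=g(z)$, which is maximal exactly at $z=\bar z$.
\end{proof}

With $b:=\sqrt{2a\beta}$ this gives $\bar u=\frac cb\,\frac{2\beta+b}{a+\beta+2b}$, which is
the singular control of \cite{CGS}.

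\section{Relaxed control and a formula for the objective}\label{sec:formula}

Let $u$ be any control and $x$ its trajectory. Define the row vector $p$ by
\[
\dot p=-pM(u),\qquad p(T)=\psi .
\]
The product $px$ has derivative zero, so
\begin{equation}\label{eq:px}
J(u)=p(s)x(s),\qquad\forall s\in[0,T].
\end{equation}
All trajectories below are Lipschitz, and their equations hold almost everywhere.

\begin{lemma}\label{lm:dyn}
The vectors $x(t)$ and $p(t)$ are positive multiples of $X(z(t))$ and $\phi(w(t))$
respectively, where $z>0$ and $w\ge0$ solve
\begin{align}
\dot z&=Q(z)\bigl(u-\mu(z)\bigr),\qquad z(0)=z^0:=x_1^0/x_2^0,\label{eq:z}\\
\dot w&=Q(w)\bigl(u-\nu(w)\bigr),\qquad w(T)=0.\label{eq:w}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:dyn}]
The off-diagonal entries of $M(u)$ are positive, so $x>0$. For $z:=x_1/x_2$ we have
$\dot z=(1,-z)M(u)X(z)$, and \eqref{eq:mu} gives \eqref{eq:z}.

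As in \cite{CGS}, put $\tilde p_1:=p_2-p_1$ and $\tilde p_2:=2p_1-p_2$. Then
$\tilde p_1(T)=1$, $\tilde p_2(T)=0$ and
\[
-\dot{\tilde p}_1=-(c-au)\,\tilde p_1+\beta u\,\tilde p_2,\qquad
-\dot{\tilde p}_2=2(c-au)\,\tilde p_1-\beta u\,\tilde p_2 .
\]
In reversed time this system also has positive off-diagonal entries, so $\tilde p_1>0$ and
$\tilde p_2\ge0$ on $[0,T]$. For $w:=\beta\tilde p_2/(a\tilde p_1)$ we get
$\beta p=\tilde p_1\phi(w)$ and
\[
\dot w=uw(\beta+aw)-(c-au)(w+\bar z^2)=uQ(w)-c(w+\bar z^2).\qedhere
\]
\end{proof}

We now rescale $X$ and $\phi$ by setting
\[
\rho(z):=\exp\Bigl(-\int_0^z\frac{\beta+a\xi}{Q(\xi)}\,d\xi\Bigr),\qquad
E(z):=\rho(z)X(z),\qquad L(w):=\frac{\phi(w)}{\rho(w)Q(w)},
\]
and we define $K(z,w):=L(w)E(z)>0$. Geometrically, the curve $E$ is an orbit of the field
$F+\theta G$ which multiplies the control, and $\{x:\ L(w)x=1\}$ is its tangent line at
$E(w)$.

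\begin{proposition}\label{prop:formula}
For all $z,w\ge0$ we have $K(z,w)\le K(w,w)=1$. For every control $u$ and every $s\in[0,T]$,
\begin{equation}\label{eq:formula}
J(u)=\frac{2x_2^0}{\rho(z^0)}\,
\exp\Bigl(\int_0^s g(z(t))\,dt+\int_s^T g(w(t))\,dt\Bigr)\,K\bigl(z(s),w(s)\bigr).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:formula}]
Differentiation gives $E'(z)=\frac{\rho(z)}{Q(z)}\,(2\beta+az,\,-\beta-az)^T$, hence
\begin{equation}\label{eq:tangent}
\phi(w)E'(z)=a\beta\,\frac{\rho(z)}{Q(z)}\,(w-z).
\end{equation}
Thus $K(\cdot,w)$ is maximal at $z=w$, where it equals $1$ by the definition of $Q$. When
all the functions are taken at the same point, we have
\[
LE=1,\qquad LE'=0,\qquad L'E=0,\qquad LM(u)E=g .
\]
The second identity is \eqref{eq:tangent}, the third follows from the first two, and the
last is \eqref{eq:g}.

By Lemma~\ref{lm:dyn} we may write $x=R\,E(z)$ and $p=S\,L(w)$ with positive functions
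$R(t)$ and $S(t)$. Here $R(0)=x_2^0/\rho(z^0)$, and $S(T)=2$ because $L(0)=\psi/2$. Multiply
$\dot x=M(u)x$ on the left by $L(z)$, and $\dot p=-pM(u)$ on the right by $E(w)$. The four
identities yield
\[
\dot R=g(z)R,\qquad \dot S=-g(w)S .
\]
By \eqref{eq:px}, $J(u)=R(s)S(s)K(z(s),w(s))$, and \eqref{eq:formula} follows.
\end{proof}

\section{The optimal control}\label{sec:opt}

Let $u^0:=u_{\max}$ if $z^0\le\bar z$ and $u^0:=u_{\min}$ otherwise. Define
\begin{equation}\label{eq:times}
T_0:=\int_{z^0}^{\bar z}\frac{d\xi}{Q(\xi)\bigl(u^0-\mu(\xi)\bigr)},\qquad
T_\psi:=\int_0^{\bar z}\frac{d\xi}{Q(\xi)\bigl(\nu(\xi)-u_{\min}\bigr)} .
\end{equation}
Put $\delta:=\min\{u_{\max}-\bar u,\ \bar u-u_{\min}\}$, which is positive by \eqref{eq:H}.
By Lemma~\ref{lm:mono}, $u^0-\mu\ge\delta$ on $[z^0,\bar z]$ if $z^0\le\bar z$, and
$u^0-\mu\le-\delta$ on $[\bar z,z^0]$ otherwise. Likewise $\nu-u_{\min}\ge\delta$ on
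$[0,\bar z]$. Therefore $T_\psi>0$, $T_0\ge0$ with equality only for $z^0=\bar z$, and
\begin{equation}\label{eq:bound}
\max\{T_0,T_\psi\}\le\frac1\delta\int_0^{+\infty}\frac{d\xi}{Q(\xi)}<+\infty,
\qquad\text{uniformly in }z^0\in[0,+\infty].
\end{equation}
By separation of variables, $T_0$ is the time that $z$ takes to go from $z^0$ to $\bar z$
under the control $u^0$. Similarly, $T_\psi$ is the time that $w$ takes to go backward from
$0$ to $\bar z$ under $u_{\min}$.

\begin{theorem}\label{th:main}
Assume \eqref{eq:H}. For every $x^0>0$ and every $T\ge T_0+T_\psi$, the unique solution of
problem \eqref{eq:P} is
\begin{equation}\label{eq:ustar}
u^*(t)=\begin{cases}
u^0&\text{for }t\in[0,T_0],\\
\bar u&\text{for }t\in(T_0,T-T_\psi],\\
u_{\min}&\text{for }t\in(T-T_\psi,T].
\end{cases}
\end{equation}
\end{theorem}

We use the comparison principle for scalar equations: if $f$ is locally Lipschitz,
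$\dot\xi\le f(\xi)$, $\dot\eta=f(\eta)$ and $\xi(0)=\eta(0)$, then $\xi\le\eta$ for
$t\ge0$. The same holds with both inequalities reversed. This is Gr\"onwall's lemma applied
to the positive or the negative part of $\xi-\eta$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $z^*,w^*$ correspond to $u^*$, and let $z,w$ correspond to an arbitrary control $u$. By
the choice of $T_0$ and $T_\psi$, and since $\mu(\bar z)=\nu(\bar z)=\bar u$, we have
\begin{equation}\label{eq:turnpike}
z^*=w^*=\bar z\qquad\text{on }[T_0,T-T_\psi].
\end{equation}

{\it First step: optimality.} The right-hand sides of \eqref{eq:z} and \eqref{eq:w} increase
with $u$. The comparison principle, applied forward to $z$ and backward to $w$, gives
\[
\begin{array}{ll}
z\le z^*\le\bar z\ \text{ if }z^0\le\bar z,\qquad
z\ge z^*\ge\bar z\ \text{ if }z^0>\bar z,&\quad\text{on }[0,T_0],\\[1mm]
w\le w^*\le\bar z&\quad\text{on }[T-T_\psi,T].
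\end{array}
\]
Together with \eqref{eq:turnpike}, this shows that $z^*$ lies between $z$ and $\bar z$ on
$[0,T_0]$, and that $w^*$ lies between $w$ and $\bar z$ on $[T_0,T]$. By
Lemma~\ref{lm:mono},
\begin{equation}\label{eq:ineq}
g(z)\le g(z^*)\ \text{ on }[0,T_0],\qquad g(w)\le g(w^*)\ \text{ on }[T_0,T].
\end{equation}
Moreover $K(z(T_0),w(T_0))\le1=K(z^*(T_0),w^*(T_0))$. Formula \eqref{eq:formula} with
$s=T_0$ now gives $J(u)\le J(u^*)$.

{\it Second step: uniqueness.} If $J(u)=J(u^*)$, then by continuity both inequalities in
\eqref{eq:ineq} are equalities at all times. Since $g$ is strictly monotone on each side of
$\bar z$, we get $z=z^*$ on $[0,T_0]$ and $w=w^*$ on $[T_0,T]$. As $Q>0$, equations
\eqref{eq:z} and \eqref{eq:w} give $u=u^*$ almost everywhere on these two intervals.
\end{proof}

\begin{remark}
The projective variables of \cite{CGS} are
\[
y=\frac{x_1}{x_1+x_2}=\frac{z}{1+z},\qquad
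q=\frac{p_1}{p_1+p_2}=\frac{\beta+aw}{3\beta+2aw}.
\]
For $u=\bar u$, the point $\bar z$ is stationary for \eqref{eq:z} and \eqref{eq:w}, so
$X(\bar z)$ and $\phi(\bar z)$ are the right and left Perron eigenvectors of $M(\bar u)$.
Their projections are denoted by $Y(\bar u)$ and $\pi(\bar u)$ in \cite{CGS}. The times
\eqref{eq:times} are thus the hitting times $T_0(y(0))$ and $T_\psi$ of that paper, and
\eqref{eq:ustar} is its control. By \eqref{eq:bound}, $\sup T_0$ is finite, and
Theorem~\ref{th:main} gives the main theorem of \cite{CGS} with {\em any}
$T_c>T_\psi+\sup T_0$.
\end{remark}

\begin{corollary}
There is $C(x^0)>0$ such that $J(u^*)=C(x^0)\exp(\lambda_P(\bar u)T)$ for all
$T\ge T_0+T_\psi$.
\end{corollary}

\begin{proof}
In \eqref{eq:formula}, the two bang arcs contribute amounts which do not depend on $T$. The
middle arc contributes $g(\bar z)(T-T_0-T_\psi)$ to the exponent.
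\end{proof}

\section{Conclusion and perspectives}

Formula \eqref{eq:formula} accounts for each arc of the optimal protocol. The first arc is
the quickest way for the state to reach the best Perron eigenvector, the last arc is the
quickest way for the adjoint state to do so backward, and the singular arc fills the time
left between them. The proof relies on $z$ and $w$ being scalar. With three compartments or
more, their analogues have no natural order and the argument does not apply as it stands. A
new idea would be needed there, since numerical examples in \cite{CGG} show that optimal
trajectories of three-dimensional positive systems may approach a limit cycle.

\section*{Appendix}
\appendix

\section{Short horizons}

The same proof covers the remaining values of $T$. It shows that a singular arc is present
if and only if $T>T_0+T_\psi$. Let $z_+$ solve \eqref{eq:z} with $u\equiv u_{\max}$, and let
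$w_-$ solve \eqref{eq:w} with $u\equiv u_{\min}$. These equations are scalar and autonomous,
so $w_-$ is decreasing, and $z_+$ is increasing when $z^0<\bar z$.

\begin{proposition}\label{prop:short}
Assume \eqref{eq:H} and $0<T<T_0+T_\psi$. Then \eqref{eq:P} has a unique solution $u^*$. If
$z^0<\min\{\bar z,w_-(0)\}$, it switches from $u_{\max}$ to $u_{\min}$ at the unique time
where $z_+=w_-$. Otherwise $u^*\equiv u_{\min}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:short}]
By \eqref{eq:tangent}, $\partial_zK$ has the sign of $w-z$. Also
\[
\partial_w\ln K=\frac{a(1+z)}{\phi(w)X(z)}-\frac{a(1+w)}{Q(w)}
=\frac{a\beta\,(z-w)}{Q(w)\,\phi(w)X(z)} .
\]
Hence, for any nonnegative numbers,
\begin{equation}\label{eq:K}
w\le w^*\le z^*\le z\quad\Longrightarrow\quad K(z,w)\le K(z^*,w)\le K(z^*,w^*).
\end{equation}
Let $u^*$ be the announced control and $u$ any control. We choose $s$ as follows and apply
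the comparison principle.
\begin{itemize}
\item If $z^0\ge\bar z$, take $s=\min\{T_0,T\}$, so that $T-s\le T_\psi$. Then
$z\ge z^*\ge\bar z$ on $[0,s]$ and $w\le w^*\le\bar z$ on $[s,T]$, and \eqref{eq:K} applies
at time $s$.
\item If $w_-(0)\le z^0<\bar z$, take $s=0$. Then $w\le w^*\le z^0<\bar z$ on $[0,T]$, and
\eqref{eq:K} applies at time $0$.
\item If $z^0<\min\{\bar z,w_-(0)\}$, the increasing function $z_+-w_-$ is negative at $0$
and positive at $T$. Let $s$ be its zero. We have $z_+(s)<\bar z$, since otherwise
$s\ge T_0$ and $T-s\ge T_\psi$. Then $z\le z^*<\bar z$ on $[0,s]$, $w\le w^*<\bar z$ on
$[s,T]$, and $K(z^*(s),w^*(s))=1$.
\end{itemize}
In each case $u^*$ maximizes both integrands and the factor $K$ in \eqref{eq:formula}.
Uniqueness follows as in the second step of the proof of Theorem~\ref{th:main}.
\end{proof}

\section{The original control set}

For completeness we check two facts from \cite{CGS} which connect
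\eqref{eq:P}--\eqref{eq:H} with the function $r$.

{\it Reduction to the chord.} Let $(u,v)$ be a control with values in the convex hull of the
graph of $r$, so that $0<v\le\sigma(u)$. Let $\hat x>0$ be the solution of \eqref{eq:model},
and let $p$ be the adjoint state of Section~\ref{sec:formula} for the control $u$.
Integrating $\frac{d}{dt}(p\hat x)=(v-\sigma(u))\,pG\hat x$ gives
\[
J(u)-\psi\hat x(T)=\tau\int_0^T\bigl(\sigma(u)-v\bigr)\,\tilde p_1\,\hat x_1\,dt\ \ge0 ,
\]
with equality only if $v=\sigma(u)$ almost everywhere. So $(u^*,\sigma(u^*))$ is also the
unique optimal control with values in the whole convex hull.

{\it Condition \eqref{eq:H}.} The Perron eigenvalue $\lambda(u,v)$ of $uF+vG$ is the
positive root of $\lambda(\lambda+\beta u)/v+\tau\lambda=\beta\tau u$, so it increases with
$v$. Suppose, as in \cite[Section~3]{CGS}, that $u\mapsto\lambda(u,r(u))$ reaches its
maximum over $[u_{\min},u_{\max}]$ at an interior point $u_{\rm opt}$. We have
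$\sigma(u_{\rm opt})>r(u_{\rm opt})$, and $\sigma=r$ at the endpoints, hence
\[
\lambda_P(u_{\rm opt})>\lambda\bigl(u_{\rm opt},r(u_{\rm opt})\bigr)
\ge\max\{\lambda_P(u_{\min}),\lambda_P(u_{\max})\}.
\]
Since $\lambda_P=g\circ\mu^{-1}$ increases before $\bar u$ and decreases after it,
\eqref{eq:H} follows.

\end{document}
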